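\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hyp}[prop]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
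\numberwithin{equation}{section}

\begin{document}

\title[Symmetry and densities for parabolic SPDEs]{Symmetry is the only obstruction to densities for reaction-diffusion equations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60H07, 35K57, 93B27}
\keywords{Stochastic partial differential equation, existence of densities, degenerate noise, Laplacian algebra.}

\begin{abstract}
We give a necessary and sufficient condition for a finite-dimensional projection of the solution to a stochastic reaction-diffusion equation to have a density. The equation is posed on a bounded domain of $\R^d$, with dissipative polynomial drift and additive noise. No nondegeneracy, positivity or bracket condition is imposed: the noise may be one Brownian motion times any nonzero continuous function, however small its support. Values of the solution at finitely many points have a joint density unless one of them vanishes identically or two of them agree up to sign. On a generic smooth domain, every such noise gives a density to every finite-dimensional projection, for all bounded initial data and all positive times.
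\end{abstract}

\maketitle

\section{Introduction}
We study the stochastic reaction-diffusion equation
\begin{equation}\label{eq:1}
du(t)-\Delta u(t)\,dt+f(u(t))\,dt=B\,dW(t),\qquad u(0)=u_0,
\end{equation}
on a bounded domain $\co\subset\R^d$ with Dirichlet boundary conditions. Here $W$ is a cylindrical Wiener process, $B$ is a bounded operator on $L^2(\co)$, and $f$ is a polynomial of odd degree at least three with positive leading coefficient. The model case is the Allen--Cahn equation, $f(u)=u^3-\eta u$.

Marinelli, Nualart and Quer-Sardanyons \cite{MNQ} proved, for a larger class of drifts, that $u(t,x)$ has a density if $BB^*$ preserves positivity and the variance of the stochastic convolution at $x$ is at least $c\,t^\gamma$ for some $\gamma<2$. This forces the noise to act at $x$. Our purpose is to decide exactly when densities exist, jointly for any finite family of linear observations, without any assumption of this kind.

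There is one evident obstruction. If the domain, the noise and the initial datum share a symmetry, the solution inherits it. We attach to the data a closed subspace $V\subset L^2(\co)$, their \emph{symmetry class}, which is defined through the linear heat equation and depends on $f$ only through its parity. The main result, Theorem \ref{thm:main}, says that nothing else can go wrong.
\begin{itemize}
\item Finitely many linear functionals of $u(t)$ have a joint density if and only if they are linearly independent on $V$.
\item The vector $(u(t,x_1),\dots,u(t,x_n))$ has a density unless, almost surely, one coordinate vanishes or two coordinates agree up to sign.
\item Under an explicit condition on the curvature of $\partial\co$, which is generic for $d\ge2$, one has $V=L^2(\co)$ for all data. For a planar domain bounded by one analytic curve, the condition is just that the domain has no nontrivial isometry.
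\end{itemize}
Thus, on a generic domain, a single Brownian motion with an arbitrary nonzero continuous profile makes all finite-dimensional projections absolutely continuous. We do not address smoothness of the densities, nor non-polynomial drifts.

Earlier work follows two lines. In the first, the noise is nondegenerate somewhere and has infinite rank or acts at the observation point; see \cite{BP,MNQ,MQ,PZ,ST}. The second treats noise of finite rank under a H\"ormander condition. Bakhtin and Mattingly \cite{BM} obtain densities of finite-dimensional projections when the Lie brackets span a dense subspace, and Hairer and Mattingly \cite{HM} prove their smoothness; see \cite{GH} for multiplicative noise. For \eqref{eq:1} the condition is verified by asking that products of the noise profiles span a dense subspace. Saturation conditions of the same type give controllability \cite{BDP,GHM}, and Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS} showed how controllability and analyticity lead to densities.

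These conditions are sufficient only. They all fail if the noise vanishes on an open set, because every bracket then vanishes there too. For localized noise, Liu, Xiang and Zhang \cite{LXZ} prove mixing of the one-dimensional Allen--Cahn equation when sufficiently many modes on a subinterval are forced. For the linear heat equation with the constant profile, Boulard \cite{Bou} proves approximate controllability on generic domains. The linear equation admits no result valid for all profiles, since forcing by one eigenfunction gives a one-dimensional law.

Our proof starts from the analyticity and degree argument of \cite{AKSS} and from the method of extended controls \cite{AS,GHM,JK}. Analytic continuation allows us to reverse dissipative moves, and so to apply arbitrary odd pointwise maps where the solution is large. We then compute brackets along a trajectory of maximal rank, in the spirit of \cite{SJ}, and find that locally they produce the whole algebra generated by the solution under products and $\Delta$. Such \emph{Laplacian algebras} were introduced in invariant theory by Mendes and Radeschi \cite{MR}, who relate them to equidistant decompositions; see also \cite{LMR}. Finally, spatial analyticity, a Noetherian argument and unique continuation turn a local degeneracy into a global symmetry.

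Section \ref{sec:wp} contains the hypotheses and the definition of symmetry classes. Section \ref{sec:det} reformulates the problem in deterministic terms. Section \ref{sec:aux} treats Laplacian algebras and Lie brackets. The main theorem is stated and proved in Section \ref{sec:main}.

\subsection*{Notation}
Function spaces are over $\co$, and $C_0$ consists of the continuous functions vanishing on $\partial\co$. We write $S(t)$ for the Dirichlet heat semigroup and $\Gamma(G,H)=\nabla G\cdot\nabla H$. A sequence converges \emph{boundedly} if it is bounded in $L^\infty$ and converges in $L^2$.

\section{Well-posedness and symmetry classes}\label{sec:wp}
The following assumptions are in force throughout.
\begin{hyp}\label{hyp}
The open set $\co$ is bounded, connected and Lipschitz, and:
\begin{itemize}
\item[(i)] $f$ is a real polynomial of odd degree $p\ge3$ with leading coefficient $\kappa>0$, and $u_0\in L^\infty$ is deterministic;
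\item[(ii)] $z(t)=\int_0^tS(t-s)B\,dW(s)$ has continuous paths in $C_0$;
\item[(iii)] $\Ran B\cap L^\infty$ is $L^2$-dense in $\Ran B$ and contains a nonzero $\phi\in C(\overline\co)$.
\end{itemize}
\end{hyp}
Conditions (ii) and (iii) hold for any finite number of Brownian motions with bounded profiles, one of which is nonzero and continuous on $\overline\co$. They also hold in the examples of \cite{MNQ}.

We use three groups of classical facts.
\begin{itemize}
\item[(P1)] For bounded $u_0$ and $z$, the equation $u(t)=S(t)u_0-\int_0^tS(t-s)f(u(s))\,ds+z(t)$ has a unique bounded solution. It is bounded in terms of the sup norms of the data, by the maximum principle for $u-z$. It depends real-analytically on the data in these norms, by the implicit function theorem. This defines the mild solution of \eqref{eq:1}.
\item[(P2)] Let $z=0$. At positive times $u$, and any solution of the linearized equation, is real-analytic in $x\in\co$ \cite{Fr}. The map $t\mapsto u(t)\in C_0$ is analytic for $t>0$ \cite[\S3.4]{He}, and so is each $\partial_x^\alpha u(t,x)$, by interior elliptic regularity. Solutions are smooth up to $t=0$ on open subsets of $\co$ where the datum is smooth.
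\item[(P3)] A solution of $\partial_tv=\Delta v+b\,v$, with $b$ bounded, on $I\times D$, where $D$ is open and connected, is zero if it vanishes on $I\times\omega$ for a nonempty open $\omega\subset D$ \cite{SS}. With Dirichlet conditions, the evolution operators of this equation are injective on $L^2$ \cite{BT}.
\end{itemize}

\begin{defi}
A closed subspace $R\subset L^2$ is a \emph{symmetry class} if
\begin{itemize}
\item[(a)] $S(t)R\subset R$ for all $t>0$;
\item[(b)] $h(\psi)\in R$ for all $\psi\in R$ and all odd Lipschitz $h:\R\to\R$;
\item[(c)] $1\in R$, in case $f$ is not an odd function.
\end{itemize}
We denote by $V$ the smallest symmetry class containing $u_0$ and $\Ran B$.
\end{defi}
The functions invariant under a group of isometries of $\co$ form a symmetry class. If $f$ is odd, so do the functions that are odd under a reflection of $\co$, and so does the closed span of $\{\sin mkx\}_{k\ge1}$ on $(0,\pi)$. By (a) and the spectral theorem, every symmetry class has an orthonormal basis of Dirichlet eigenfunctions.

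\begin{lemma}\label{lm:inV}
Almost surely, $u(t)\in V\cap C_0$ for all $t>0$.
\end{lemma}
\begin{proof}
The process $z$ takes values in $V$. Along a fixed path we may replace $f$ by a Lipschitz function, odd if $f$ is odd. This function maps $V\cap L^\infty$ into $V$. Indeed, if $1\in V$ we can shift the argument into $[1,\infty)$, where any Lipschitz function agrees with an odd one. Hence the Picard iterates stay in $V$.
\end{proof}

\section{A deterministic reformulation}\label{sec:det}
Fix $t>0$ and finite signed measures $\mu_1,\dots,\mu_n$ on $\co$, and write $\mu(\psi)=(\int\psi\,d\mu_i)_{i\le n}$. The Cameron--Martin space of $z$ is
\[
\mathbb H=\Big\{s\mapsto\int_0^sS(s-\sigma)Bh(\sigma)\,d\sigma:\ h\in L^2(0,t;L^2)\Big\},
\]
and the law of $z$ is carried by its closure $\overline{\mathbb H}$ in $C([0,t];C_0)$. The first lemma is a version of the argument of \cite{AKSS}.

\begin{lemma}\label{lm:gauss}
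If $\mu(u(t))$ has no density, then the map $E:z\mapsto\mu(u(t))$ sends every finite-dimensional subspace of $\mathbb H$ to a Lebesgue null set.
\end{lemma}
\begin{proof}
Otherwise Sard's theorem gives $z_1,\dots,z_n\in\mathbb H$ such that the analytic function $j(z)=\det(dE(z)z_1,\dots,dE(z)z_n)$ is not identically zero on $\mathbb H$. Let $\mathbb H_m$ be increasing finite-dimensional subspaces with dense union. For each $z\in\overline{\mathbb H}$ there is $m$ such that $j\not\equiv0$ on $z+\mathbb H_m$. The conditional laws on these affine spaces are nondegenerate Gaussians, so $j(z)\ne0$ almost surely. Conditioning on the translates of $\operatorname{span}(z_1,\dots,z_n)$ and using the inverse function theorem, we find that $E(z)$ has a density.
\end{proof}

We use the variable $w=u-c$, with $c\in\R$ chosen so that
\[
F(w):=-f(w+c)=-\kappa w^p+(\text{terms of degree}\le p-2).
\]
Let $\Psi_s$ be the semiflow on $L^\infty$ of $\partial_sw=\Delta w+F(w)$ with boundary value $-c$, and put $\pi(w)=\mu(w+c)$. The map $(s,w)\mapsto\Psi_sw$ is continuous for bounded convergence. For $s>0$ it turns bounded convergence into uniform convergence. Comparison gives
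\begin{equation}\label{eq:comp}
|\Psi_sw+c|\le S(s)|w+c|+Cs.
\end{equation}

A \emph{field} is a function $Y(x,w)$, and $e^{\theta Y}$ denotes the local flow on $L^\infty$ of the ordinary differential equation $\dot w=Y(x,w)$. A \emph{word} in the fields $Y_1,\dots,Y_m$, starting from $w_0$, is a map
\begin{equation}\label{eq:word}
E(\theta)=\pi\big(\Psi_{\tau_{m+1}}e^{\theta_mY_m}\Psi_{\tau_m}\cdots e^{\theta_1Y_1}\Psi_{\tau_1}w_0\big),
\end{equation}
where $\tau_j\ge0$, $\tau_{m+1}>0$ and $\sum\tau_j=t$.

A set of fields that are polynomials in $w$ with coefficients in $L^\infty$ is \emph{thin} if every word in these fields has rank less than $n$ near $\theta=0$. By analyticity this rank bound extends to the component of the domain containing $0$, and that component has null image. For fields affine in $w$ the domain is all of $\R^m$. We shall repeatedly use a consequence of Brouwer's degree:
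\begin{itemize}
\item[(L)] a $C^1$ map into $\R^n$ that is a locally uniform limit of continuous maps with null images has rank less than $n$ everywhere.
\end{itemize}

\begin{lemma}\label{lm:lie}
The Lie algebra generated by a thin set is thin.
\end{lemma}
\begin{proof}
In a given word, replace the flows of $Y+Y'$ and of $[Y,Y']$ by
\[
(e^{\theta Y/\ell}e^{\theta Y'/\ell})^\ell\qquad\text{and}\qquad(e^{-Y'/\ell}e^{-\theta Y/\ell}e^{Y'/\ell}e^{\theta Y/\ell})^{\ell^2}.
\]
These converge in sup norm as $\ell\to\infty$, uniformly for bounded data and small $\theta$. They still converge, uniformly, if all exponents are multiplied by $\lambda\in[0,1]$. So for large $\ell$ the exponents lie in the component containing $0$, and (L) applies.
\end{proof}

Choose $0<\vartheta<\vartheta_1<\max|\phi|$ such that $\{|\phi|=\vartheta\}$ is a null set, and put
\[
A=\{x\in\co:|\phi(x)|>\vartheta\},\qquad\chi_0=\sgn(\phi)1_{\{|\phi|>\vartheta_1\}}.
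\]
Let $\chi_1,\chi_2,\dots$ enumerate the functions $\sgn(\psi)1_{\{|\psi|>r\}}$, where $r>0$ is rational and $\psi$ runs through a countable $L^2$-dense subset of $\Ran B\cap L^\infty$. Their closed span contains $\Ran B$.

\begin{prop}\label{prop:red}
Suppose that $\mu(u(t))$ has no density, and let $w_0\in u_0-c+\operatorname{span}\{\chi_j\}_{j\ge0}$. Then every word starting from $w_0$, in fields $1_Ak(w)$ with $k\in C_c^\infty(\R)$ odd, has rank less than $n$ everywhere.
\end{prop}
\begin{proof}
In the first two steps, words start from $u_0-c$.

\smallskip\noindent\textsl{Step 1. The constant fields $\Ran B\cap L^\infty$ form a thin set.}
If the word uses $\psi_j$ at time $s_j$, apply the force $\ell\sum_j\theta_j\psi_j1_{[s_j,s_j+1/\ell]}$. The corresponding elements of $\mathbb H$ are linear in $\theta$ and bounded uniformly in $\ell$. At every time $s\notin\{s_j\}$ they converge in $C_0$ to $\sum_{s_j<s}\theta_jS(s-s_j)\psi_j$. By Gronwall's inequality the end points converge to \eqref{eq:word}. Now use Lemma \ref{lm:gauss} and (L).

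Let $\cQ$ be a maximal thin set of affine fields containing $\Ran B\cap L^\infty$. It is a Lie algebra by Lemma \ref{lm:lie}, and its constant fields are closed under bounded limits by (L).

To show that $\cQ\cup\{Y\}$ is thin, it suffices to approximate $e^{\theta Y}$, for $\theta>0$, by compositions of flows from $\cQ$ and maps $\Psi_\tau$. The exponents must be continuous in $\theta$, and the durations must be independent of $\theta$ with sum tending to zero. Approximation means that the images converge boundedly whenever the parameters converge and the data converge boundedly; such limits may be iterated. Indeed, taking the extra time from $\tau_{m+1}$, we get the rank bound on an open orthant from (L), and then near $0$ by analyticity.

We shall also use the following consequence of Duhamel's formula, Gronwall's inequality and the strong continuity of $S$ on $L^2$. Uniformly bounded solutions of
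\begin{equation}\label{eq:short}
\partial_\sigma g=\tau\Delta g+Y(x,g)+o(1),\qquad0\le\sigma\le1,
\end{equation}
with constant boundary values and boundedly convergent data, converge boundedly to the solution of $\dot g=Y(x,g)$ as $\tau\to0$.

\smallskip\noindent\textsl{Step 2. If $\psi\in\cQ$ is a constant field, then $\psi^{p-1}w\in\cQ$.}
Fix $\tau,\lambda>0$. Let $h_\ell$ take the values $1,-1,1,\dots$ on the $2\ell$ equal subintervals of $[0,\tau)$ and vanish elsewhere. Run the semiflow, adding $\lambda\psi$ times the jump of $h_\ell$ at each jump time. The result is the solution in (P1) with $z=\lambda z_\ell$, where
\[
z_\ell(s)=\int_{[0,s]}S(s-\sigma)\psi\,dh_\ell(\sigma).
\]
Apart from a bounded number of terms, this alternating sum is a sum of second differences of $S$. Since $\|\Delta^2S(s)\|\le Cs^{-2}$ on both $L^2$ and $L^\infty$ \cite[Ch.~6--7]{Ou}, the $j$th difference has norm $O(j^{-2})$. So $\psi\mapsto z_\ell(s)$ is uniformly bounded on both spaces. Moreover $z_\ell-h_\ell\psi\to0$ in $L^2$, uniformly in $s$. This follows by integration by parts for eigenfunctions, and then by density.

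As $h_\ell\to0$ weakly, Gronwall's inequality shows that the state after the last jump converges boundedly to the solution at time $\tau$ of
\[
\partial_sw=\Delta w+\tfrac12\big(F(w+\lambda\psi)+F(w-\lambda\psi)\big)
=\Delta w-\kappa p\lambda^{p-1}\psi^{p-1}w+O(\lambda^{p-3}).
\]
Here the error term refers to large $\lambda$ and is locally uniform in $w$. Let $\tau\to0$ with $\kappa p\lambda^{p-1}\tau=\theta$. The solutions stay bounded by the maximum principle, and by \eqref{eq:short} the limit is the flow of $-\psi^{p-1}w$. This proves the claim.

Taking brackets, we get $\psi^{1+j(p-1)}\in\cQ$ for all $j\ge0$. Since $p-1$ is even, Weierstrass' theorem and bounded limits give $h(\psi)\in\cQ$ for every bounded odd Borel function $h$. In particular all $\chi_j$ lie in $\cQ$. Words in $\cQ$ have rank less than $n$ everywhere, so $\cQ$ is also thin for words starting from $w_0$. From now on all words start there.

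\smallskip\noindent\textsl{Step 3. The set $\cQ\cup\{1_Aw^p\}$ is thin.}
Let $A'=\{|\phi|>\vartheta'\}$ with $0<\vartheta'<\vartheta$. By Step 2, $1_Aw$ and $1_{A'}w$ belong to $\cQ$. Multiply a state $w$ by $\lambda$ on $A$, let it evolve as $w_s$ for $0\le s\le\tau$, and divide by $\lambda$ on $A'$. Let $\tau\to0$ with $\kappa\lambda^{p-1}\tau=\theta$.

By \eqref{eq:short}, $w_\tau/\lambda$ converges boundedly to the image of $1_Aw$ under the time-$\theta$ flow of $-w^p$. By \eqref{eq:comp} we have $|F(w_s)|\le C+C\lambda^pS(s)1_A$, and hence
\[
|w_\tau+c-S(\tau)(w+c)|\le C\tau+C\lambda S(\tau)1_A.
\]
The right side tends to zero uniformly off $A'$, because $\co\setminus A'$ is at positive distance from $A$. So the limiting map is the flow of $-w^p$ on $A$, zero on $A'\setminus A$, and the identity elsewhere. It remains to let $\vartheta'\uparrow\vartheta$.

\smallskip\noindent\textsl{Step 4.}
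Put $\chi=\sgn(\phi)1_A\in\cQ$. In the variable $y=\chi w$ on $A$, the fields $\chi$ and $1_Aw^p$ become $1$ and $y^p$. As $p\ge3$, these generate all polynomial vector fields on the line. By Lemma \ref{lm:lie}, the fields $1_Ak(w)$ with $k$ an odd polynomial form a thin set.

Approximate each odd $k\in C_c^\infty$ by odd polynomials in $C^1_{\rm loc}$. On any given ball of parameters centred at $0$, the approximating words are eventually defined and converge uniformly. We conclude by (L).
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Laplacian algebras}
Let $\Omega\subset\R^d$ be bounded and open, possibly disconnected. Adapting the terminology of \cite{MR}, we call a unital algebra of real-analytic functions on $\Omega$ a \emph{Laplacian algebra} if it is stable under $\Delta$. Write $x\sim x'$ if all its elements agree at $x$ and $x'$. A function is \emph{basic} if it agrees at equivalent points of its domain. By the Stone--Weierstrass theorem, a continuous basic function on a compact set is a uniform limit of elements of the algebra.

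Some interior points may be limits of points equivalent to points near the boundary. We collect them in the closed set
\begin{equation}\label{eq:Z}
Z=\{x\in\Omega:\ \text{there are }x_j\to x\text{ and }x_j'\sim x_j\text{ with }\dist(x_j',\partial\Omega)\to0\}.
\end{equation}
Let $\cM_r\psi(x)$ be the mean of $\psi$ over the sphere $\partial B_r(x)$.

\begin{lemma}\label{lm:lap}
\begin{itemize}
\item[(i)] Let $x\sim x'$ and $r<\dist(\{x,x'\},\partial\Omega)$. Then $\cM_r\psi(x)=\cM_r\psi(x')$ for every continuous basic $\psi$ on $\partial B_r(x)\cup\partial B_r(x')$. Each point of the first sphere is equivalent to a point of the second.
\item[(ii)] The Dirichlet Green operator of $D=\Omega\setminus Z$ preserves the bounded continuous basic functions on $D$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $G$ in the algebra, $\cM_rG(x)$ is analytic in $r$, and its Taylor coefficients at $0$ are universal multiples of $\Delta^jG(x)$. This gives the identity for $G$, and then for $\psi$ by approximation. Suppose that $a\in\partial B_r(x)$ is equivalent to no point of $\partial B_r(x')$. By compactness, some finite sum $G=\sum(G_i-G_i(a))^2$ is at least $1$ on $\partial B_r(x')$. Then $\psi=(1-G)^+$ violates the identity.

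(ii) By (i), $Z$ is a union of equivalence classes. We claim that $\delta=\dist(\cdot,\partial D)$ is basic on $D$. Suppose $x\sim x'$ and $\delta(x)<\delta(x')$. Take $x_j\in B_{\delta(x)}(x)$ tending to a point $a\in\partial D$. By (i) there are $x_j'\sim x_j$ in $B_{\delta(x)}(x')$, and we may assume $x_j'\to a'\in D$. If $a\in\partial\Omega$, then $a'\in Z$ by definition. If $a\in Z$, then $a'\sim a$ and again $a'\in Z$. Both are impossible.

Let $\Pi\psi(x)=\cM_{\delta(x)/2}\psi(x)$, and let $K\psi(x)$ be the value at $x$ of the Green potential of $\psi$ in $B_{\delta(x)/2}(x)$. By (i) and the claim, both operators preserve bounded continuous basic functions. Stop Brownian motion at the successive exit times from such balls, as in the walk on spheres. These times increase to the exit time from $D$, so the strong Markov property gives
\[
(-\Delta_D)^{-1}\psi=\sum_{j\ge0}\Pi^jK\psi\qquad\text{pointwise in }D.
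\]
The left side is bounded and continuous, and the right side is basic.
\end{proof}

\subsection{The algebra of a state}
To treat sign changes we use the double $\hat\co=\co\times\{\pm1\}$, regarded as two distant copies of $\co$ in $\R^d$. Subsets of $\co$ are doubled in the same way. For a function $\psi$ on $\co$ put $\hat\psi(x,\eps)=\eps\psi(x)$. If $w$ follows the semiflow, then $y=\hat w$ satisfies
\[
\partial_sy=X:=\Delta y+\eps F(\eps y).
\]
For expressions $G,H$ in $\eps$, $y$ and the derivatives $y_\alpha$ of $y$, we write
\[
G_*H=\sum_\alpha\frac{\partial G}{\partial y_\alpha}\,\partial^\alpha H,\qquad[G,H]=H_*G-G_*H,\qquad\cD G=[\Delta y,G].
\]
Thus $\cD$ is the heat operator $\partial_s-\Delta$ computed along solutions of the linear heat equation. In particular $\cD y=0$ and
\begin{align}
\cD(GH)&=G\,\cD H+H\,\cD G-2\Gamma(G,H),\label{eq:leib}\\
\cD|\nabla^LG|^2&=2\langle\nabla^LG,\nabla^L\cD G\rangle-2|\nabla^{L+1}G|^2.\label{eq:boch}
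\end{align}

Let $\cA$ be the smallest algebra of differential polynomials that is stable under $\Delta$ and contains $1$, $y$ and, if $F$ is not odd, $\eps$. Note that $X\in\cA$. Define $\cA_0$ in the same way, with $\cD$ in place of $\Delta$. For $w\in C^\infty(\co)$, let $\cA(w)$ and $\cA_0(w)$ be the algebras of functions on $\hat\co$ obtained by setting $y=\hat w$. Let $\sim_w$ be the equivalence relation defined by $\cA(w)$, viewed as a subset of $\hat\co\times\hat\co$. It is preserved by the exchange of the two sheets.

\begin{lemma}\label{lm:mono}
\begin{itemize}
\item[(i)] If $w$ is smooth and $h$ is an odd smooth diffeomorphism of $\R$, then ${\sim_{h(w)}}={\sim_w}$.
\item[(ii)] For $w\in L^\infty$, the relation $\sim_{\Psi_sw}$ does not depend on $s>0$. If $w$ is smooth in $\co$, it is contained in $\sim_w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The algebra $\cA(w)$ is stable under $\Gamma$. By the chain rule, each element of $\cA(h(w))$ is therefore a function of finitely many elements of $\cA(w)$. The same applies to $h^{-1}$.

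(ii) The derivation $G\mapsto G_*X$ commutes with $\Delta$ and so preserves $\cA$. If two points are equivalent at one positive time, all time derivatives of elements of $\cA$ thus agree at them. By (P2) the points are equivalent at all positive times. The last assertion follows on letting $s\downarrow0$.
\end{proof}

\begin{lemma}\label{lm:hankel}
If $w$ is analytic in $\co$, every element of $\cA(w)$ is a quotient $\alpha/\beta$ with $\alpha,\beta\in\cA_0(w)$ and $\beta\ne0$ almost everywhere.
\end{lemma}
\begin{proof}
Since $\eps$ is locally constant, we may omit it from both sets of generators. The analytic functions that are such quotients form an algebra, and it suffices to show that this algebra is stable under $\Delta$. By \eqref{eq:leib}, $\cA_0$ is stable under $\Gamma$. By the quotient rule we need only show that $\Delta G$ is such a quotient for $G\in\cA_0$, and we may take $G$ homogeneous in $y$.

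Put $s_j(G)=\tr(\nabla^2G)^j$. By \eqref{eq:boch}, $s_2(G)\in\cA_0$ for all $G\in\cA_0$. From $\nabla^2\Gamma(G,G)=2(\nabla^2G)^2+2(\nabla G\cdot\nabla)\nabla^2G$ we obtain
\[
j\,s_{j+1}(G)=\frac12\frac{d}{d\theta}\Big|_{\theta=0}s_j\big(G+\theta\,\Gamma(G,G)\big)-\Gamma(G,s_j(G)).
\]
Hence $s_j(G)\in\cA_0$ for all $j\ge2$.

Let $m$ be the largest number of distinct nonzero eigenvalues of $\nabla^2G$ at a point. By homogeneity it is attained on both sheets. Vandermonde's formula shows that $\beta=\det(s_{i+j+1})_{i,j=1}^m$ is nonzero where $m$ is attained, hence almost everywhere. On the other hand, $\det(s_{i+j+1})_{i,j=0}^m$ vanishes identically. Expanding it expresses $\beta s_1=\beta\Delta G$ as a polynomial in $s_2,\dots,s_{2m+1}$.
\end{proof}

\subsection{Lie brackets}
Fix $M>|c|$. We now allow expressions that are smooth in $y\in(M,\infty)$ and polynomial in the derivatives of $y$. The letter $a$ denotes a function $a(y)$ in $C_c^\infty((M,\infty))$. Let $\fg$ be the smallest linear space that contains all such functions and is stable under $[X,\cdot]$ and all $[a,\cdot]$. Put $q=|\nabla y|^2$ and
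\[
\cI=\{G:\ aG\in\fg\text{ for all }a\},\qquad\cI'=\{G:\ q^LG\in\cI\text{ for all large }L\}.
\]

\begin{lemma}\label{lm:alg}
One has $\cA_0\subset\cI'$.
\end{lemma}
\begin{proof}
\textsl{Step 1.} By Jacobi's identity, $\fn=\{G:[G,\fg]\subset\fg\}$ is a Lie algebra. It contains $X$ and all $a$, and hence $\fg$. It also contains $\cI$. Indeed, any $Y\in\fg$ has compact support in $y$, and $[G,Y]=[aG,Y]$ if $a=1$ near that support. Note that $\cI$ contains $1$ and is a module over the smooth functions of $y$.

If $G$ is homogeneous of degree $j$, then $[y,G]=(j-1)G$. So each homogeneous part of $X$ lies in $\fn$. Thus $\Delta y\in\fn$, and $\cD$ preserves $\fn$. Starting from $y^2$, \eqref{eq:boch} gives $|\nabla^Ly|^2\in\fn$ for all $L$.

If $F$ is not odd, then $\eps y^j\in\fn$ for some $j$. Brackets with $1$ and $y^2$ give $\eps,\eps y\in\fn$. Since $[\eps,ya]-[\eps y,a]=2\eps a$, we get $\eps\in\cI$.

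\smallskip\noindent\textsl{Step 2.} We claim that
\begin{equation}\label{eq:top}
Y=e^{\lambda y}\sum_{i=0}^k\lambda^iC_i\in\fn\ \text{ for all }\lambda\in\R,\quad H\in\cI\qquad\Longrightarrow\qquad C_kH\in\cI'.
\end{equation}
Put $Y'=e^{-\lambda y}aH\in\fg$ and $Q=|\nabla^Ly|^2$. Writing $**$ for the second linearization, we see that $\fg$ contains
\[
[Y,[Y',Q]]=Q_{**}(Y,Y')+Q_*Y'_*Y-Y'_{**}(Y,Q)-Y'_*Q_*Y-Y_*Q_*Y'+Y_*Y'_*Q.
\]
The exponentials cancel, so this is a polynomial in $\lambda$, and all its coefficients lie in $\fg$. The first term is
\[
2\langle\nabla^LY,\nabla^LY'\rangle=2(-1)^L\lambda^{k+2L}\,a\,q^LC_kH+\text{lower powers of }\lambda.
\]
Let $\nu\ge1$ bound the differential orders of $H$ and the $C_i$. In each remaining term, the $L$ derivatives from $Q$ fall on at most one exponential, so its degree is at most $k+L+\nu+1$. For $L>\nu+1$ we get $aq^LC_kH\in\fg$, which proves \eqref{eq:top}.

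Taking $Y=e^{\lambda y}G$ with $G\in\cI$, we find that $\cI'$ is an algebra containing $\cI$. By its definition, $G\in\cI'$ if and only if $qG\in\cI'$.

\smallskip\noindent\textsl{Step 3.} It remains to show that $\cD$ preserves $\cI'$. Let $G\in\cI'$ and $G_L=q^LG$. For any smooth function $b(y)$,
\begin{equation}\label{eq:Db}
\cD(bG_L)=b\,\cD G_L-2b'\,\Gamma(y,G_L)-b''G_{L+1}.
\end{equation}
For large $L$, the choice $b=e^{\lambda y}$ gives $e^{\lambda y}(\cD G_L-2\lambda\Gamma(y,G_L))\in\fn$. By \eqref{eq:top}, $\Gamma(y,G_L)\in\cI'$, that is, $q\,\Gamma(y,G)+LG\,\Gamma(y,q)\in\cI'$. Using two values of $L$, we see that both summands lie in $\cI'$. Therefore $\Gamma(y,G_L)\in\cI$ for large $L$.

Now \eqref{eq:Db} with $b=a$ gives $\cD G_L\in\cI$ for large $L$. The expression $q^{2-L}\cD G_L$ is a polynomial in $L$ that lies in $\cI'$ for all large $L$. So does its value $q^2\cD G$ at $L=0$.
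\end{proof}

Let $\cK$ be the space of odd $k\in C_c^\infty(\R)$ supported in $\{|w|>M\}$. These fields act on all of $\co$.

\begin{prop}\label{prop:null}
Let $w$ be analytic in $\co$, with $w+c\in C_0$ and $\sup|w|>M$. Let $T>0$, and let $\Xi$ be a real $C^1$ function near $\Psi_Tw$ in $C_0-c$. Suppose that, for any $k_1,\dots,k_m\in\cK$,
\begin{equation}\label{eq:H}
\Xi\big(\Psi_{T-\sum\tau_j}e^{\theta_mk_m}\Psi_{\tau_m}\cdots e^{\theta_1k_1}\Psi_{\tau_1}w\big)=0
\end{equation}
for all sufficiently small $\theta_j\in\R$ and $\tau_j\ge0$. Then $d(\Xi\circ\Psi_T)(w)\psi=0$ for every $\psi\in C_c(\{|w|>M\})$ such that $\hat\psi$ is basic for $\sim_w$.
\end{prop}
\begin{proof}
An expression $Y\in\fg$ defines a vector field on smooth states by
\[
\check Y(w)(x)=\sum_{\eps=\pm1}\eps\,Y(\hat w)(x,\eps).
\]
This function lies in $C_c^\infty(\co)$, and at each point at most one term is nonzero. The correspondence respects brackets, and $X$ acts as $\Delta w+F(w)$.

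In \eqref{eq:H}, let $w^j$ be the state after $j$ steps, with $w^0=w$. Let $\rho^j$ be the differential at $w^j$ of the remaining composition, including $\Xi$. Call $Y$ \emph{null} if, for all $k_1,\dots,k_m$ and $j$, one has $\rho^j(\check Y(w^j))=0$ for all sufficiently small $(\theta,\tau)$.

Each $a$ is null: insert a step $e^{\theta\check a}$ and differentiate at $\theta=0$. If $Y$ is null, insert $e^{-\theta\check a}e^{\theta\check a}$, apply the definition between the two factors, and differentiate at $\theta=0$. This shows that $[a,Y]$ is null.

Next, insert a step with zero field at a variable time inside the free evolution following $w^j$. By Duhamel's formula, the time derivative of the resulting identity is
\[
\rho^j\big((\partial_s-\Delta-F'(w^j))\check Y\big)=0.
\]
If that free evolution has length zero, the same equation follows by continuity in $\tau_{j+1}$. Thus $[X,Y]$ is null, and so is every element of $\fg$.

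The functional $d(\Xi\circ\Psi_T)(w)$ is given by some $\rho\in L^2$, because the linearized flow maps $L^2$ into $C_0$. By Lemma \ref{lm:alg},
\[
\int_{\hat\co}\hat\rho\,a(\hat w)\,q^LG=0\qquad\text{for }G\in\cA_0(w)\text{ and all large }L.
\]
Since $w$ is analytic and not constant, $q>0$ almost everywhere. For large $C$, the polynomials $1-(1-(q/C)^L)^\ell$ tend boundedly to $1$ on the support of $a(\hat w)$. So the factor $q^L$ can be removed. By the monotone class theorem and Lemma \ref{lm:hankel}, the identity extends to $G\in\cA(w)$, and then to $G=\hat\psi$. It now reads $\int_\co\rho\,a(|w|)\psi=0$, and we take $a(|w|)=1$ on the support of $\psi$.
\end{proof}

\section{Existence of the density}\label{sec:main}
If $d\ge2$ and $\partial\co$ is smooth, let $\mathsf h$ be the mean curvature of the boundary, that is, the sum of its principal curvatures. Let $\cA_\partial$ be the smallest unital algebra of functions on $\partial\co$ that contains $\mathsf h$ and is stable under the Laplace--Beltrami operator $\Delta_\partial$.

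\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}, let $u$ solve \eqref{eq:1}, and let $t>0$.
\begin{itemize}
\item[(a)] For finite signed measures $\mu_1,\dots,\mu_n$ on $\co$, the vector $\big(\int u(t)\,d\mu_i\big)_{i\le n}$ has a density on $\R^n$ if and only if the $\mu_i$ are linearly independent as functionals on $V\cap C_0$.
\item[(b)] For $x_1,\dots,x_n\in\co$, the vector $(u(t,x_1),\dots,u(t,x_n))$ has a density unless one of the identities
\[
u(\cdot,x_i)=0,\qquad u(\cdot,x_i)=u(\cdot,x_j),\qquad u(\cdot,x_i)=-u(\cdot,x_j)\qquad(i\ne j)
\]
holds almost surely at all positive times.
\item[(c)] If $d\ge2$, $\partial\co$ is smooth and $\cA_\partial$ separates the points of $\partial\co$, then $V=L^2$. In this case any linearly independent $\mu_1,\dots,\mu_n$ give a density, whatever $f$, $B$ and $u_0$ are.
\end{itemize}
\end{thm}

\begin{rmk}
The condition in (c) holds for a residual set of smooth embeddings of the boundary. Indeed, $\Delta_\partial^j\mathsf h$ depends on the $(2j+2)$-jet of the embedding, and is a nonconstant affine function of the top derivatives. Equality of $(\Delta_\partial^j\mathsf h)_{0\le j\le2d-2}$ at two distinct points is therefore a condition of codimension $2d-1$. Pairs of points form a manifold of dimension $2d-2$, so the multijet transversality theorem \cite[Ch.~II]{GG} applies.

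If $\co\subset\R^2$ is bounded by one analytic curve, the condition is equivalent to the absence of nontrivial isometries. To see this, suppose that the points with arclength parameters $a$ and $b$ are not separated. Lemma \ref{lm:lap}(i) on the line and analyticity give $\mathsf h(a+r)=\mathsf h(b\pm r)$ for all $r$, with a fixed sign. So an isometry of the curve takes the first point to the second. Conversely, a nontrivial isometry violates the condition and yields a proper symmetry class. Part (c) is thus sharp for these domains.
\end{rmk}

\begin{rmk}
For $n=1$, the points where $u(t,x)$ has no density are the common zeros of $V\cap C_0$. They lie in the nodal set of an eigenfunction. There are none if $V$ contains a nonzero $\psi\ge0$, since then $S(1)\psi>0$ in $\co$. This happens if $f$ is not odd, or if $BB^*$ preserves positivity. So, in our setting, the variance bound of \cite{MNQ} is not needed for the existence of the density.
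\end{rmk}

\begin{example}
Let the noise be one Brownian motion times a bump function $\phi$, on a domain as in (c). Then $u(t)$ has a joint density at any finite set of distinct points. Yet at points outside the support of $\phi$, comparison with a Keller--Osserman barrier bounds $|u(t,x)|$ by a deterministic constant. The associated control system is therefore not approximately controllable.
\end{example}

\begin{example}
Let $\co=(0,\pi)$, with one Brownian motion and profile $\sin x$. If $u_0$ is symmetric about $\pi/2$, then $V$ consists of the symmetric functions. Otherwise $V$ contains $1$, $\sin x$ and $\sin kx$ for some even $k$. These separate all but finitely many points, and the bounded elements of $V$ form an algebra, so $V=L^2$. Any asymmetry of the deterministic initial datum thus makes all finite-dimensional projections absolutely continuous.
\end{example}

\subsection{Construction of a symmetry class}
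The next statement is the core of the proof.

\begin{prop}\label{prop:core}
Suppose that $\mu(u(t))$ has no density. For every $N$ there are a symmetry class $R$ containing $u_0,\chi_1,\dots,\chi_N$, and a vector $\zeta\in\R^n\setminus\{0\}$, such that $\zeta\cdot\mu$ vanishes on $R\cap C_0$.
\end{prop}
\begin{proof}
\textsl{Step 1. Encoding the data in one state.}
Take $\Lambda>\|u_0\|_\infty+|c|$, and put
\[
M=3^{N+1}\Lambda,\qquad w_0=u_0-c+\Lambda\sum_{j=1}^N3^j\chi_j+3M\chi_0.
\]
The $\chi_j$ take values in $\{0,\pm1\}$, and $|u_0-c|<\Lambda$. By uniqueness of balanced ternary expansions, each of $\chi_0,\dots,\chi_N$ is an odd Lipschitz function of $w_0$.

Where $\chi_0\ne0$ we have $|w_0|>2M$, and elsewhere $|w_0+c|+|c|<M/2$. The set $\{\chi_0\ne0\}$ is at positive distance from $\co\setminus A$. By \eqref{eq:comp}, we can choose a small $s_0\in(0,t)$ and an open set $\mathcal U$ with compact closure in $A$ such that $w=\Psi_{s_0}w_0$ satisfies
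\begin{equation}\label{eq:peak}
\sup|w|>M,\qquad\{|w|\ge M\}\subset\mathcal U.
\end{equation}
This condition is open in $C_0-c$ and is preserved by the flows of $\cK$.

\smallskip\noindent\textsl{Step 2. Choice of a trajectory.}
A \emph{plan} is a word \eqref{eq:word} in fields from $\cK$, with $m\ge1$ and $\tau_1=s_0$, together with a value of $\theta$ such that \eqref{eq:peak} holds whenever a flow is applied. Its \emph{rank} is that of $dE(\theta)$. On states satisfying \eqref{eq:peak}, the fields $k$ and $1_Ak$ have the same flow. So by Proposition \ref{prop:red} the largest rank $r$ of a plan is less than $n$.

An \emph{extension} of a plan is a plan obtained by applying further flows at strictly later times. The \emph{relation} of a plan is $\sim_w$, for any state $w$ strictly after its last flow. By Lemma \ref{lm:mono} it is well defined, and it can only shrink under extension. It is the common zero set of a family of analytic functions on $\hat\co\times\hat\co$.

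Frisch's theorem \cite[Thm.~I.9]{Fri} states that the ring of germs of real-analytic functions along a compact semianalytic set is Noetherian. Cover $\overline{\mathcal U}$ by finitely many closed cubes in $\co$. It follows that a decreasing sequence of relations is eventually constant on $\hat{\mathcal U}\times\hat{\mathcal U}$. Hence there is a plan of rank $r$, with relation $\sim$, such that
\begin{equation}\label{eq:stable}
\text{the relation of every extension of rank $r$ agrees with $\sim$ on }\hat{\mathcal U}\times\hat{\mathcal U}.
\end{equation}

Fix this plan. Let $w_s$ be its trajectory and $s_1$ the time of its last flow. Choose $s_2\in(s_1,t)$ at which \eqref{eq:peak} holds, choose $M<M'<\sup|w_{s_2}|$, and put $\omega=\{|w_{s_2}|>M'\}$. Let $J\subset(s_1,t)$ be an open interval around $s_2$ on which \eqref{eq:peak} holds and $|w_s|>M$ on $\overline\omega$. Finally, let
\[
\cB_\omega=\{\psi\in C_c(\omega):\ \hat\psi\text{ is basic for }\sim\},
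\]
and let $U(\sigma,s)$ be the Dirichlet evolution operator of $\Delta+F'(w_\sigma)$ in $\co$.

\smallskip\noindent\textsl{Step 3. Two consequences of the bracket computation.}
We claim that there is $\zeta\ne0$ such that, for $s\in J$ and $\psi\in\cB_\omega$, the function $v_\sigma=U(\sigma,s)\psi$ satisfies
\begin{gather}
\zeta\cdot\mu(v_t)=0,\label{eq:A}\\
\hat v_\sigma\text{ is basic for $\sim$ on }\hat\omega,\qquad s<\sigma\le t.\label{eq:B}
\end{gather}

Select $r$ of the parameters of the plan, denoted $\alpha$, and split $E=(E',E'')\in\R^r\times\R^{n-r}$ so that $\partial_\alpha E'$ is invertible. With the other parameters frozen, we have locally $E''=\gamma(E')$ for a smooth $\gamma$. Append at time $s$ a composition as in \eqref{eq:H}, with small new parameters $(\theta,\tau)$. This is an extension, and its rank is $r$ by continuity and maximality.

We may use $(E',\theta)$ as coordinates in place of $(\alpha,\theta)$, on a box independent of small $\tau$. Since the rank is $r$ throughout, $E''$ does not depend on $\theta$ in these coordinates. At $\theta=0$ we recover the original word, so $E''=\gamma(E')$ still holds. Thus \eqref{eq:H} is satisfied with $T=t-s$ and $\Xi$ the first component of $\pi''-\gamma(\pi')$. Its differential is $\zeta\cdot\mu$, with $\zeta\ne0$ independent of $s$. Proposition \ref{prop:null} gives \eqref{eq:A}.

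Now let $\xi\sim\xi'$ in $\hat\omega$. By \eqref{eq:stable}, condition \eqref{eq:H} also holds with $T=\sigma-s$ and $\Xi(w)=\hat w(\xi)-\hat w(\xi')$. Proposition \ref{prop:null} gives \eqref{eq:B}.

\smallskip\noindent\textsl{Step 4. Definition of $R$.}
Let $\cA^*$ be the algebra of all analytic functions on $\hat\co$ whose restriction to $\hat\omega$ is basic for $\sim$. Lemma \ref{lm:lap}(i), applied to small spheres, shows that $\cA^*$ is stable under $\Delta$. So it is a Laplacian algebra, invariant under the exchange of sheets. It contains $\cA(w_s)$ for $s>s_1$ and, by Lemma \ref{lm:mono}, for $0<s<s_0$.

Let $\approx$ be its relation. The corresponding set \eqref{eq:Z} has the form $\hat Z$ with $Z\subset\co$. Since $\hat w_{s_2}\in\cA^*$, we have $Z\subset\{|w_{s_2}|=|c|\}$. So $Z$ is a null set disjoint from $\omega$. Put $D=\co\setminus Z$, and let
\[
\cB=\{\psi\in C_b(D):\ \hat\psi\text{ is basic for }\approx\},\qquad R=\text{the closure of $\cB$ in }L^2.
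\]
Then $\cB_\omega\subset\cB$. The space $R$ is stable under odd Lipschitz functions and under multiplication by $F'(w_\sigma)$ for $\sigma>s_1$. By Lemma \ref{lm:lap}(ii), it is invariant under the self-adjoint Green operator of $D$, hence under the Dirichlet heat semigroup of $D$. It is therefore invariant under $U_D(\sigma,s)$, the analogue of $U(\sigma,s)$ in $D$, and under its adjoint.

\smallskip\noindent\textsl{Step 5. $R$ is invariant under $S$.}
Let $v$ be as in Step 3. By (P2) and \eqref{eq:B}, $\hat v_\sigma\in\cA^*$. As $v_\sigma\in C_0$, the definition \eqref{eq:Z} forces $v_\sigma=0$ on $Z$. Hence $v_\sigma\in H_0^1(D)$, and uniqueness of variational solutions in $D$ gives
\begin{equation}\label{eq:UD}
U(\sigma,s)\psi=U_D(\sigma,s)\psi\in R,\qquad s\in J,\ \psi\in\cB_\omega.
\end{equation}
The space $\cB_\omega$ is nonzero, since it contains $a(|w_{s_2}|)w_{s_2}$ for $a\in C_c((M',\infty))$. For $\psi\ne0$ and $\sigma$ near $s$, the left side of \eqref{eq:UD} is nonzero and analytic in $\co$. The right side vanishes on any component of $D$ that misses $\omega$. So every component of $D$ meets $\omega$.

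Fix $\sigma\in J$. We show that the functions \eqref{eq:UD} with $s<\sigma$ span a dense subspace of $R$. Let $g\in R$ be orthogonal to them. Then $g_s=U_D(\sigma,s)^*g$ lies in $R$ and is orthogonal to $\cB_\omega$. For $a$ as above we have $a(|w_{s_2}|)\cB\subset\cB_\omega$, and so $\int a(|w_{s_2}|)g_s^2=0$. Thus $g_s=0$ on $\omega$ for all $s\in J$ with $s<\sigma$. By (P3), $g_s=0$ on $D$. Letting $s\uparrow\sigma$ gives $g=0$.

It follows that $U(\sigma',\sigma)R\subset R$ for $\sigma\le\sigma'$ in $J$. The operator $S(\sigma'-\sigma)$ is obtained from $U$ by the perturbation series with potential $-F'(w)$, and each term preserves $R$. Hence $R$ is invariant under $S$.

\smallskip\noindent\textsl{Step 6. Conclusion.}
If $F$ is not odd, then $\hat1=\eps\in\cA^*$, so $1\in R$. In all cases $\Delta w_{s_2}=\partial_sw_{s_2}-F(w_{s_2})$ is bounded and lies in $\cB$. Applying the Green operator of $\co$ gives $w_{s_2}+c\in R$, so the constant $c$ lies in $R$. Since $f$ is odd exactly when $F$ is odd and $c=0$, the space $R$ is a symmetry class.

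For $0<s<s_0$ we have $w_s\in\cB$, so $w_0\in R$. By Step 1, $R$ contains $\chi_0,\dots,\chi_N$, and hence $u_0$.

The orthogonal projection $P$ onto $R$ commutes with $U$. Put $\rho_\sigma=U(t,\sigma)^*(\zeta\cdot\mu)\in L^2$ for $\sigma<t$. By \eqref{eq:A} and the density proved in Step 5, $P\rho_{s_2}=0$. Since $P\rho_{s_2}=U(\sigma,s_2)^*P\rho_\sigma$, the injectivity in (P3) gives $P\rho_\sigma=0$ for $s_2\le\sigma<t$. For $\psi\in R\cap C_0$ we conclude that
\[
\zeta\cdot\mu(\psi)=\lim_{\sigma\uparrow t}\zeta\cdot\mu\big(U(t,\sigma)\psi\big)=0.\qedhere
\]
\end{proof}

\subsection{Domains without symmetry}
\begin{prop}\label{prop:dom}
Under the assumptions of Theorem \ref{thm:main}(c), the only nonzero symmetry class is $L^2$.
\end{prop}
\begin{proof}
Let $R\ne\{0\}$ be a symmetry class, with an eigenfunction basis $(e_k)$. Let $e$ be one of its elements and $\varsigma=\sgn e$. Then $\varsigma\in R$ and $|\varsigma|=1$ almost everywhere. By polarization of cubes, $R\cap L^\infty$ is stable under triple products. So $\varsigma(R\cap L^\infty)$ is a unital algebra, and $R=\varsigma L^2(\mathcal G)$ for a complete $\sigma$-algebra $\mathcal G$ on $\co$.

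Let $m$ be smooth and $\mathcal G$-measurable on an open set $\Omega'\in\mathcal G$ contained in $\{e\ne0\}$. Then $\Delta m$ is $\mathcal G$-measurable there. Indeed, on $\Omega'\cap\{|m|<C\}$ it is the pointwise limit of $\varsigma(S(\tau)\psi-\psi)/\tau$, where $\psi=\varsigma m1_{\Omega'\cap\{|m|<C\}}\in R$. In particular $\Theta=\Delta^2(e^3)$ belongs to $R$. A direct computation gives, on $\partial\co$,
\[
|\Theta|=24\,|\nabla^2e(\nabla e,\nabla e)|=24\,|\mathsf h|\,|\nabla e|^3.
\]
The function $g=\sum_k2^{-k}e_k^2/\|e_k\|_\infty^2$ is continuous and $\mathcal G$-measurable. At its interior zeros all $S(\tau)\Theta$ vanish, and so does $\Theta$.

The set $\{\mathsf h\ne0\}$ is open and nonempty, as $\co$ is bounded. The set $\{\nabla e\ne0\}$ is open and dense in $\partial\co$, by unique continuation. Since $\cA_\partial$ separates points, the rank theorem shows that it supplies local coordinates on a dense open subset of $\partial\co$. Choose $x_0$ in all three sets, and put
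\[
\Omega=\{x\in\overline\co:\ g(x)<\eta,\ |\Theta(x)|>|\Theta(x_0)|/2\}.
\]
As $\eta\downarrow0$, this set shrinks into a compact part of $\partial\co$ on which $\nabla e\ne0$. So for small $\eta$ the function $r=|e|$ is smooth on $\Omega$, has no critical points there, and vanishes only on the boundary.

Let $\mathcal E$ be the algebra of $\mathcal G$-measurable functions that are smooth on $\Omega$ up to $\partial\co$. It contains $r$, and is stable under $\Delta$, $\Gamma$ and smooth functions. It therefore contains $\dv(\nabla r/|\nabla r|)$, whose boundary value is $\mathsf h$ up to the sign convention. It is also stable under the Laplace--Beltrami operator of the level sets of $r$,
\[
m\mapsto|\nabla r|^{-1}\dv\big(|\nabla r|\nabla m-|\nabla r|^{-1}\Gamma(m,r)\nabla r\big).
\]
Hence each element of $\cA_\partial$ agrees on $\Omega\cap\partial\co$ with an element of $\mathcal E$.

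It follows that $\mathcal E$ separates $x_0$ from every other point of $\Omega$, and contains a coordinate system on a neighbourhood $O$ of $x_0$ in $\overline\co$. Apply compactness on $\{g\le\eta/2,\ |\Theta|\ge\frac34|\Theta(x_0)|\}$ to find a $\mathcal G$-measurable neighbourhood $O'\subset O$ of $x_0$. Every Borel subset of $O'$ then belongs to $\mathcal G$, so $L^2(O')\subset R$. Any eigenfunction orthogonal to $R$ vanishes on $O'$, and is zero by analyticity. Thus $R=L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(a) Necessity follows from Lemma \ref{lm:inV}. Conversely, suppose that there is no density. Let $V_N$ be the smallest symmetry class containing $u_0,\chi_1,\dots,\chi_N$. By Proposition \ref{prop:core}, the decreasing subspaces
\[
\{\zeta\in\R^n:\ \zeta\cdot\mu=0\text{ on }V_N\cap C_0\}
\]
are all nonzero, so they share a vector $\zeta\ne0$. The closure of $\bigcup_NV_N$ is a symmetry class containing $u_0$ and $\Ran B$, and hence $V$. Since $S(\tau):L^2\to C_0$ is bounded, $\zeta\cdot\mu(S(\tau)\psi)=0$ for all $\psi\in V$. Letting $\tau\downarrow0$ shows that $\zeta\cdot\mu$ vanishes on $V\cap C_0$.

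(b) Suppose that none of the identities holds. By Lemma \ref{lm:inV}, none of the functionals $\delta_{x_i}$ and $\delta_{x_i}\pm\delta_{x_j}$ vanishes on $V\cap C_0$. So there is $\psi\in V\cap C_0$ for which the numbers $|\psi(x_i)|$ are distinct and nonzero. The functions $h(\psi)$, with $h$ odd and Lipschitz, take arbitrary values at the $x_i$, and (a) applies.

(c) Since $\phi\in V$, Proposition \ref{prop:dom} gives $V=L^2$, and (a) applies. \qed

\end{document}
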